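\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[font=small,skip=4pt]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sP}{\boxtimes}
\newcommand{\up}[1]{\langle #1\rangle}

\title{Staggered Windows for Adjacency Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of Rotbart (2026): if $H$ has treewidth at most $t$ and $P$ is a path, then the $n$-vertex subgraphs of $H\sP P$ have adjacency labels of $\log n+O(t\log\log n)$ bits. In particular, $\log n+O(\log\log n)$ bits suffice for planar graphs. Rotbart's proof, like its predecessors, maintains a balanced search tree as it moves along $P$. Ours uses one fixed tree and represents its nodes by nested intervals, whose lengths are given by an explicit formula. The formula counts vertices in \emph{staggered windows} of $P$, one for each level of the tree, of which only one moves at a time. The proof works for every $t\ge1$, and the decoding time is a constant independent of $t$.
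\end{abstract}

\section{Introduction}

In an \emph{adjacency labeling scheme} for a graph family $\mathcal F$, an encoder writes a bit string on each vertex of a given graph $G\in\mathcal F$. A decoder, which does not know $G$, must then tell from two such labels whether their vertices are adjacent. The \emph{size} of the scheme is the length of the longest label that it uses on a graph with $n$ vertices. If the size is $f(n)$ and distinct vertices get distinct labels, then the decoder defines a graph on the $O(2^{f(n)})$ possible labels that is \emph{induced-universal}: every $n$-vertex member of $\mathcal F$ is one of its induced subgraphs~\cite{KNR92}.

\subsection{Previous Work}

For planar graphs, the size went down from about $4\log n$~\cite{KNR92} to $(2+o(1))\log n$~\cite{GL07} and $(4/3+o(1))\log n$~\cite{BGP20}, before Dujmovi\'c et al.~\cite{DEGJMM21} obtained $\log n+O(\sqrt{\log n\log\log n})$. The last two results use the product structure theorem~\cite{DJMMUW20}, which embeds a planar graph in the strong product $H\sP P$ of a graph of bounded treewidth and a path. Dujmovi\'c et al.\ build a search tree for each copy of $H$, or \emph{row}, and rebalance so gradually that a few bits convert a search path in one tree into a search path in the next. Gawrychowski and Janczewski~\cite{GJ22} simplified this with B-trees, and lowered the second-order term to $O(\sqrt{\log n})$. In~\cite{DGJMMW26}, these schemes are combined with binary tree-decompositions of logarithmic height, which gives induced-universal graphs with $n2^{O(\sqrt{\log n})}$ vertices and edges.

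Rotbart~\cite{Rot26} reached $\log n+O(\log\log n)$ with B-trees in which the subtrees of each level have almost exactly the same size. Like that of~\cite{GJ22}, this proof uses an interval representation of $H$, a separate code for the rows, and fractional cascading to make consecutive rows similar. Its main step is an induction showing that the trees stay tightly balanced while their keys and their height change.

\subsection{Our Results}

We reprove the main theorem of~\cite{Rot26} without any of these tools.

\begin{theorem}\label{thm:main}
Let $t\ge1$. There is an adjacency labeling scheme of size $\log n+O(t\log\log n)$ for the subgraphs of products $H\sP P$ in which $H$ has treewidth at most $t$ and $P$ is a path.
\end{theorem}

\begin{corollary}\label{cor:planar}
Each of the following classes has labels of size $\log n+O(\log\log n)$, and induced-universal graphs on $n(\log n)^{O(1)}$ vertices: planar graphs, graphs of bounded genus, graphs that exclude a fixed apex graph as a minor, and $k$-planar graphs for a fixed $k$.
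\end{corollary}

The bounds are Rotbart's, and our contribution is the proof. As small by-products, it removes the assumption $t\le\log n$ of~\cite{Rot26} and reduces the decoding time from $O(t)$ to $O(1)$. We do not revisit the second theorem of~\cite{Rot26}, on general minor-closed classes.

\paragraph{Our methods.} We fix one binary tree-decomposition of $H$ with $O(\log n)$ levels. For each row we represent its nodes by nested intervals, and we put all rows side by side on one line. Adjacency then reduces to testing whether a point lies in an interval. The lengths are rounded so that each takes $O(\log\log n)$ bits, but a left endpoint takes about $\log n$ bits, and a vertex needs its left endpoint in three consecutive rows. Now the offset of a node within its row is a sum of lengths, at most one from each level. We let the length of a node count the vertices below it in a window of rows, and stagger the windows so that only the window of one level moves from a row to the next. Then at most one term of the sum changes, and the label can store its old and its new value. It does not matter how far apart these values are, which is why consecutive rows need not be similar.

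Several ingredients are known. Intervals that encode ancestry appear in~\cite{KNR92}, and rounding their lengths is the idea of the ancestry schemes in~\cite{FK10,DKR15}. Naming a neighbor by its level goes back to~\cite{GL07}, and our test by color, level and interval is close to one that Rotbart~\cite{Rot26tw} uses for bounded treewidth. Balanced tree-decompositions were applied to products in~\cite{DGJMMW26}, and updating the levels in turn is the schedule of~\cite{DEGJMM21,GJ22,Rot26}. What we add are the windows, and the observation that updating a level merely translates the intervals below it.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$, the constants in $O(\cdot)$ are absolute except in Corollary~\ref{cor:planar}, and $n\ge4$. Let $P$ be the path $1,2,\dots,m$. The graph $H\sP P$ has vertex set $V(H)\times\{1,\dots,m\}$. Its edges join the distinct pairs $(v,i)$ and $(v',j)$ for which $|i-j|\le1$ and $v,v'$ are equal or adjacent in $H$. The \emph{row} of $(v,i)$ is $i$.

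A \emph{binary tree} is a rooted tree in which each node has at most two children, ordered from left to right. Every node is an ancestor and a descendant of itself. If a longest root-to-leaf path has $h$ nodes, we say that the tree has $h$ \emph{levels}: the root has level $h$, and the children of a node of level $d$ have level $d-1$. So all levels lie in $\{1,\dots,h\}$.

A \emph{tree-decomposition} of $H$ assigns a \emph{bag} $B(x)\subseteq V(H)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The only outside result used for Theorem~\ref{thm:main} is the following classical fact of Bodlaender~\cite{Bod88}, who obtains bags of size at most $3t+3$. Appendix~\ref{app:balanced} recalls a proof.

\begin{proposition}\label{prop:balanced}
A graph with at most $n$ vertices and treewidth at most $t$, where $t\ge1$, has a tree-decomposition with bags of size $O(t)$ on a binary tree with $O(\log n)$ levels.
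\end{proposition}

\section{Staggered Windows}\label{sec:windows}

Throughout this section, $T$ is a binary tree with root $r$ and $h$ levels, and $S\subseteq V(T)\times\{1,\dots,m\}$ is a set of at most $n$ pairs. Let $\lambda=1+1/h$ and $N=9h^3n$.

A number is \emph{short} if it equals $a2^b$ for integers $0\le a\le2h$ and $b\ge0$. Let $\up z$ be the least short number that is at least $z$. Then
\begin{equation}\label{eq:round}
z\le\up z\le\lambda z\qquad\text{if $z=0$ or $z\ge h$.}
\end{equation}
Indeed, $0$ is short, and if $h2^b\le z<2h2^b$, then rounding $z$ up to a multiple of $2^b$ gives a short number and adds less than $2^b\le z/h$.

\begin{lemma}\label{lem:layout}
There are possibly empty intervals $I_i(x)=[p_i(x),\,p_i(x)+\ell_i(x))$ with integer endpoints in $[0,N]$, for $x\in V(T)$ and $0\le i\le m+1$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=3pt]
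\item If $x$ is an ancestor of $y$, then $I_i(y)\subseteq I_i(x)$.
\item If $x$ and $y$ have the same level and $I_i(x)$ meets $I_j(y)$, then $x=y$ and $i=j$.
\item If $(x,j)\in S$ and $|i-j|\le1$, then $I_i(x)$ is nonempty.
\item Every length $\ell_i(x)$ is short, and for $i\ge1$ there are short numbers $\alpha,\beta,\gamma\le N$ with $p_i(x)-p_{i-1}(x)=\alpha+\beta-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Windows.} For a level $d$, let $\mu_d(i)$ be the unique integer in $(i-h,i]$ that is congruent to $d$ modulo $h$, and let
\[
W_d(i)=[\,\mu_d(i)-dh,\ \mu_d(i)+dh\,];
\]
see Figure~\ref{fig:core}. The centers lie in $(i-h,i]$ and the radius grows by $h$ with each level, so
\begin{equation}\label{eq:nest}
[i-1,i+1]\subseteq W_1(i)\subseteq W_2(i)\subseteq\dots\subseteq W_h(i)\subseteq(i-2h^2,i+h^2].
\end{equation}
Moreover, $W_d(i)=W_d(i-1)$ unless $d\equiv i\pmod h$.

\emph{Lengths.} For a node $x$ of level $d$, let $w_i(x)$ be the number of pairs $(y,j)\in S$ such that $y$ is a descendant of $x$ and $j\in W_d(i)$, and let
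\[
\ell_i(x)=\up{\,h\lambda^{d-1}w_i(x)\,}.
\]
The first inclusion in~\eqref{eq:nest} gives~(c). As the windows are nested, the children of $x$ count disjoint subsets of the pairs counted by $x$. Summing~\eqref{eq:round} over the children $y$ of $x$ therefore gives
\begin{equation}\label{eq:fit}
\sum_y\ell_i(y)\le h\lambda^{d-1}\sum_yw_i(y)\le h\lambda^{d-1}w_i(x)\le\ell_i(x).
\end{equation}
By the last inclusion in~\eqref{eq:nest}, a pair in $S$ is counted in $w_i(r)$ for at most $3h^2$ values of $i$. Since $\lambda^h<3$, we get $\sum_i\ell_i(r)\le h\lambda^h\cdot3h^2n\le N$.

\emph{Positions.} Place $I_0(r),\dots,I_{m+1}(r)$ end to end, starting at $0$. Then, going down the tree for each $i$, place the intervals of the children of each node $x$ end to end, starting at $p_i(x)$. They fit into $I_i(x)$ by~\eqref{eq:fit}. This gives~(a) and~(b), and all endpoints are integers in $[0,N]$.

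For~(d), let $L(x)$ be the set of left siblings of ancestors of $x$. By construction,
\[
p_i(x)=\sum_{j<i}\ell_j(r)+\sum_{y\in L(x)}\ell_i(y).
\]
We have $\ell_i(y)=\ell_{i-1}(y)$ unless the level of $y$ is congruent to $i$ modulo $h$. The nodes of $L(x)$ have distinct levels in $\{1,\dots,h\}$, so at most one of them is such an exception. Hence $p_i(x)-p_{i-1}(x)$ is either $\ell_{i-1}(r)$, or $\ell_{i-1}(r)+\ell_i(y)-\ell_{i-1}(y)$ for one node $y$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=1cm]
\foreach \sh/\rw/\lo/\hi/\cut/\fin in {1.8/4/-4/8/2.0/5.2,0/5/-1/11/2.9/5.6}{
\begin{scope}[yshift=\sh cm]
  \node[anchor=east] at (-2.1,0.68) {\small row $\rw$};
  \begin{scope}[x=0.3cm]
    \draw[fill=blue!12] (-6,0.9) rectangle (12,1.35) node[midway] {\scriptsize $W_3=[-6,12]$};
    \draw[fill=orange!25] (\lo,0.45) rectangle (\hi,0.9) node[midway] {\scriptsize $W_2=[\lo,\hi]$};
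    \draw[fill=blue!12] (1,0) rectangle (7,0.45) node[midway] {\scriptsize $W_1=[1,7]$};
  \end{scope}
  \begin{scope}[xshift=4.8cm]
    \draw[fill=blue!12] (0,0.9) rectangle (6,1.35) node[midway] {\scriptsize $r$};
    \draw[fill=orange!25] (0,0.45) rectangle (\cut,0.9) node[midway] {\scriptsize $y$};
    \draw[fill=orange!25] (\cut,0.45) rectangle (\fin,0.9);
    \draw[fill=blue!12] (0,0) rectangle (0.8,0.45);
    \draw[fill=blue!12] (0.8,0) rectangle (1.7,0.45);
    \draw[fill=blue!12] (\cut,0) rectangle (\cut+1,0.45);
    \draw[fill=blue!12] (\cut+1,0) rectangle (\cut+2.3,0.45) node[midway] {\scriptsize $x$};
  \end{scope}
\end{scope}}
\node at (0.9,-0.4) {\small (a)};
\node at (7.8,-0.4) {\small (b)};
\end{tikzpicture}
\caption{From row $4$ to row $5$ when $h=3$. (a)~Only the window of level $2$ moves. (b)~So only lengths of level $2$ change, and the offset of $x$ within the interval of the root changes by $\ell_5(y)-\ell_4(y)$.}\label{fig:core}
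\end{figure}

\section{The Labeling Scheme}\label{sec:scheme}

To prove Theorem~\ref{thm:main}, consider an $n$-vertex graph $G\subseteq H\sP P$. After deleting the vertices of $H$ that $G$ does not use, we have $|V(H)|\le n$. Proposition~\ref{prop:balanced} gives a tree-decomposition of $H$ on a binary tree $T$ with $h=O(\log n)$ levels, whose bags have size at most $s=O(t)$. For $v\in V(H)$, let $x_v$ be the highest node whose bag contains $v$, and let the \emph{level} of $v$ be that of $x_v$.

Color $V(H)$ with $s$ colors so that no bag contains a color twice. This can be done greedily from the root down, because the vertices of a bag that are already colored all lie in the bag of its parent. A vertex $v$ is then determined by $x_v$ and its color. Finally, apply Lemma~\ref{lem:layout} to $S=\{(x_v,i):(v,i)\in V(G)\}$.

\paragraph{Labels.} A vertex $(v,i)$ of $G$ stores
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
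\item the color and the level of $v$;
\item the intervals $I_{i-1}(x_v)$, $I_i(x_v)$ and $I_{i+1}(x_v)$;
\item a table with an entry for each color $c$ and each $\tau\in\{-1,0,1\}$. If $B(x_v)$ contains a vertex $u$ of color $c$, and $(u,i+\tau)$ is a neighbor of $(v,i)$ in $G$, then the entry is the level of $u$. Otherwise it is $0$.
\end{enumerate}
By Lemma~\ref{lem:layout}(b) and~(c), distinct vertices of $G$ differ in~(i) or~(ii).

\paragraph{Decoding.} Say that $(v,i)$ \emph{sees} $(v',j)$ if, for some $\tau\in\{-1,0,1\}$, the entry of $(v,i)$ for the color of $v'$ and for $\tau$ equals the level of $v'$, and $p_{i+\tau}(x_v)\in I_j(x_{v'})$. This can be read off the two labels. The decoder reports an edge if either vertex sees the other.

If $u\in B(x_v)$, then $x_u$ is an ancestor of $x_v$. So Lemma~\ref{lem:layout}(a) and~(c) give, for every $(v,i)\in V(G)$,
\begin{equation}\label{eq:in}
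p_{i+\tau}(x_v)\in I_{i+\tau}(x_u)\qquad\text{for all $u\in B(x_v)$ and $\tau\in\{-1,0,1\}$.}
\end{equation}

Suppose that $(v,i)$ and $(v',j)$ are adjacent in $G$. Then some bag $B(z)$ contains $v$ and $v'$, and both $x_v$ and $x_{v'}$ are ancestors of $z$. By symmetry, let $x_v$ lie on the path from $z$ to $x_{v'}$. Then $v'\in B(x_v)$, and~\eqref{eq:in} with $u=v'$ and $\tau=j-i$ shows that $(v,i)$ sees $(v',j)$.

Conversely, suppose that $(v,i)$ sees $(v',j)$ by means of $\tau$. The entry used is not $0$, so $(v,i)$ has a neighbor $(u,i+\tau)$ in $G$ such that $u\in B(x_v)$ has the color and the level of $v'$. By~\eqref{eq:in}, the intervals $I_{i+\tau}(x_u)$ and $I_j(x_{v'})$ meet, and Lemma~\ref{lem:layout}(b) gives $x_u=x_{v'}$ and $i+\tau=j$. As $u$ and $v'$ have the same color, this neighbor is $(v',j)$.

\paragraph{Size.} Parts~(i) and~(iii) consist of a color and $3s+1$ numbers in $\{0,\dots,h\}$, and take $O(t\log\log n)$ bits. By Lemma~\ref{lem:layout}(d), part~(ii) can be written as the integer $p_i(x_v)\le N$ and nine short numbers that are at most $N$: the three lengths, and three numbers for each of the two other left endpoints. The integer takes $\log N+O(1)=\log n+O(\log\log n)$ bits. A short number $a2^b$ is written as the pair $(a,b)$ with $a\le2h$ and $b\le\log N$, in $O(\log\log n)$ bits. All fields have widths determined by $s$, $h$ and $\lceil\log N\rceil$, and we prepend these three numbers in a self-delimiting code of $O(\log t+\log\log n)$ bits. The total is $\log n+O(t\log\log n)$, as Theorem~\ref{thm:main} claims.\qed

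\medskip
For each class in Corollary~\ref{cor:planar} there is a constant $t$ such that every member is a subgraph of $H\sP P$ for a path $P$ and a graph $H$ of treewidth at most $t$. This is proved in~\cite{DMW23} for $k$-planar graphs and in~\cite{DJMMUW20} for the other classes. Since our labels are distinct, both claims of the corollary follow.

\paragraph{Running time.} Given the embedding in $H\sP P$ and a tree-decomposition of $H$ of width at most $t$, the encoder takes polynomial time. The decoder reads parts~(i) and~(ii) and three table entries of each label, and makes a constant number of shifts, additions and comparisons. We may assume $t\le n$, so all these numbers have $O(\log n)$ bits, and decoding takes constant time on a word RAM.

\appendix
\section{Proof of Proposition~\ref{prop:balanced}}\label{app:balanced}

The argument is standard. It uses the separator property of treewidth~\cite{RS86}: if $F$ has treewidth at most $t$ and $Z\subseteq V(F)$, then $V(F)=U_1\cup U_2$, where every edge lies within $U_1$ or within $U_2$, the set $X=U_1\cap U_2$ has at most $t+1$ vertices, and each $U_j\setminus X$ contains at most $2|Z|/3$ vertices of $Z$.

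\begin{proof}
Let $H$ be the graph. Every node of the tree gets a pair $(U,R)$ with $R\subseteq U\subseteq V(H)$, starting with $(V(H),\emptyset)$ at the root. If $U=R$, the node is a leaf with bag $R$. Otherwise we separate $F=H[U]$, taking $Z=U\setminus R$ at even depth and $Z=R$ at odd depth. The node gets the bag $R\cup X$ and two children with the pairs $(U_j,(R\cap U_j)\cup X)$, for $j=1,2$.

The set $U\setminus R$ never grows on the way down, and it loses at least a third of its vertices at every even depth. So there are $O(\log n)$ levels. If $|R|\le5(t+1)$ at a node of even depth, then $|R|\le6(t+1)$ at its children, and $|R|\le4(t+1)+(t+1)$ at its grandchildren. So all bags have size at most $7(t+1)$.

By induction from the leaves, the subtree of a node with pair $(U,R)$ is a tree-decomposition of $H[U]$. Indeed, every vertex and edge of $H[U]$ lies in $H[U_1]$ or $H[U_2]$, the vertices common to both lie in the bag $R\cup X$, and each vertex of this bag that belongs to $U_j$ also lies in the bag of the $j$-th child.
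\end{proof}

\end{document}
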